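\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\one}{\mathbf 1}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
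\DeclareMathOperator{\Hom}{Hom}

\title[A smoothness criterion for symplectic orbifolds]{A smoothness criterion for symplectic orbifolds and the volumes of their singular strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that one Chern number separates hyperk\"ahler manifolds from singular symplectic orbifolds: the orbifold Todd genus of an irreducible symplectic orbifold of dimension $2n$ is at most $n+1$, with equality if and only if the orbifold is smooth. This yields a numerical characterisation of the symplectic quotients of hyperk\"ahler manifolds. The main tool is a formula of Hitchin--Sawon type for the volume of every component of the inertia orbifold. No assumption is made on the dimension, the second Betti number, or the size of the singular locus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

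Hyperk\"ahler manifolds are scarce, and much of the interest in their Lagrangian fibrations comes from the wish to understand why. The SYZ conjecture, of which H\"oring, Lazi\'c and Lehn treat a four-dimensional case in~\cite{HLL26}, is proved in~\cite{OAI26,EM26}. It has since been applied to the classification problem~\cite{FWZ26}, and a classification of all hyperk\"ahler manifolds with $b_2\geq5$ is announced in~\cite[Artifact~1]{JS26}.

Two problems stand out after these works. The first is whether there are hyperk\"ahler manifolds with $b_2\leq 4$; we do not settle it. The second is to say what singles out the manifolds among the far more numerous singular symplectic varieties, which obey the same Hodge theory and also carry Lagrangian fibrations. In this paper, we give a numerical answer to the second problem for varieties with quotient singularities. Our method does not reach other symplectic singularities.

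For a compact complex orbifold $X$, let
$$
\Td(X):=\int_X\td(T_X)
$$
be the \emph{Todd genus} of its orbifold tangent bundle. This is a rational number. The remaining terminology is recalled in Section~\ref{sec:prelim}. Our main result is:

\begin{theorem}\label{thm:main}
Let $X$ be a primitive symplectic orbifold of dimension $2n$ which is not a torus quotient. Then
$$
0<\Td(X)\leq\chi(X,\sO_X),
$$
and equality holds on the right if and only if $X$ is smooth.

In particular, every irreducible symplectic orbifold satisfies $\Td(X)\leq n+1$, with equality if and only if it is a hyperk\"ahler manifold.
\end{theorem}

Let us explain the proof. Kawasaki's Riemann--Roch theorem writes $\chi(X,\sO_X)$ as a sum over the components $F$ of the inertia orbifold, which we call \emph{sectors}. One sector is $X$ itself, and the others map onto closures of singular strata. In the symplectic case the formula reads
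\begin{equation}\label{eq:intro}
\chi(X,\sO_X)=\sum_F\frac1{d_F}\int_Fu_F^2,
\end{equation}
where $d_F$ is a positive real number, $u_F=1+\cdots$ is a characteristic class on $F$, and $u_X=\td(T_X)^{1/2}$. A sector of dimension zero visibly contributes a positive number. The contribution of any other sector is a combination of Chern numbers of $F$ and of the eigenbundles of its normal bundle, with cyclotomic coefficients. It has no evident sign, and it is not clear that it is non-zero; for instance, $F$ can be a torus.

We show that each contribution is a sum of squared norms, and that the first of them is a multiple of the volume of $F$. To fix the scale, call a K\"ahler class $\omega$ on $X$ \emph{normalised} if
\begin{equation}\label{eq:normalised}
(2n-1)\int_Xc_2(T_X)\,\omega^{2n-2}=12\int_X\omega^{2n}.
\end{equation}
Under the assumptions of Theorem~\ref{thm:main}, every K\"ahler class has exactly one normalised positive multiple. Our second main result is:

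\begin{theorem}\label{thm:volume}
Let $X$ be a primitive symplectic orbifold which is not a torus quotient, and let $\omega$ be a normalised K\"ahler class. Let $F$ be a sector of dimension $2m$, and set $\vol(F):=\int_F\omega^{2m}/(2m)!$. Then
$$
\int_Fu_F\,e^{t\omega}=(1+t^2)^m\vol(F)
\qquad\text{and}\qquad
\int_Fu_F^2\geq4^m\binom{2m}m^{-1}\vol(F).
$$
\end{theorem}

For $t=0$, the first formula computes the volume of $F$, measured in a unit defined globally on $X$, from the tangent and normal bundles of $F$ alone.

Both formulas come from the single equation $\Lambda u_F=Lu_F$, where $L$ and $\Lambda$ are Lefschetz operators on $F$. To obtain it, we use Kapranov's observation that the shifted tangent bundle of $X$ is a Lie algebra. Along $F$, this Lie algebra has an automorphism of finite order whose fixed subalgebra is the shifted tangent bundle of $F$, and $u_F$ plays the role of a twisted Weyl denominator. In Section~\ref{sec:strange}, we show that such a denominator is an eigenfunction of the Laplacian of the fixed subalgebra, with an eigenvalue \emph{independent of the automorphism}. In Section~\ref{sec:sectors}, we can therefore compute the eigenvalue on $X$ and use it on $F$. The Hodge--Riemann relations then give the positivity in Section~\ref{sec:positivity}.

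Applying Theorem~\ref{thm:main} to the universal cover, we obtain a uniformisation theorem.

\begin{corollary}\label{cor:uniformisation}
Let $X$ be an irreducible symplectic orbifold of dimension $2n$. Then
$$
|\pi_1(X_\reg)|\cdot\Td(X)\leq n+1.
$$
Equality holds if and only if $X$ is the quotient of a hyperk\"ahler manifold by a finite group of symplectic automorphisms.
\end{corollary}

Granting the classification announced in~\cite{JS26}, an irreducible symplectic orbifold with $b_2\geq5$ and Todd genus $n+1$ is thus a manifold of type $K3^{[n]}$, $\mathrm{Kum}_n$, $\mathrm{OG}6$ or $\mathrm{OG}10$. None of our proofs uses that classification. Theorem~\ref{thm:volume} also has content for manifolds:

\begin{corollary}\label{cor:fixed}
Let $\gamma$ be a symplectic automorphism of finite order of a hyperk\"ahler manifold $Y$ of dimension $2n$. Then every component $Z$ of the fixed locus contributes a positive number to the holomorphic Lefschetz formula. If $2m_Z=\dim Z$ and volumes are taken for a normalised invariant K\"ahler class, then
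$$
\sum_Z4^{m_Z}\binom{2m_Z}{m_Z}^{-1}\frac{\vol(Z)}{\det(1-\gamma\mid N_{Z/Y})}\leq n+1.
$$
\end{corollary}

{\bf Related work.}
For isolated singularities, and in particular for surfaces, the upper bound in Theorem~\ref{thm:main} and its equality case are immediate from Kawasaki's formula. Riemann--Roch for fourfolds with isolated quotient singularities is exploited by Fu and Menet~\cite{FM21}. Beckmann and Song~\cite{BS22} study the orbifold characteristic classes of $X$ itself. To our knowledge, the criterion is new for singular loci of arbitrary dimension.

When $F=X$ is a manifold, the first formula of Theorem~\ref{thm:volume} is due to Hitchin--Sawon~\cite{HS01} and Nieper-Wi{\ss}kirchen~\cite{Nie03}. The idea of combining a Lefschetz decomposition of $\td^{1/2}$ with the Hodge--Riemann relations is Jiang's~\cite{Jia23}, and Section~\ref{sec:positivity} is modelled on it. For a semisimple Lie algebra and an inner automorphism, the identity of Section~\ref{sec:strange} follows from Weyl's denominator formula and the strange formula of Freudenthal--de Vries. The operator in its proof is the dynamical $r$-matrix of Etingof--Schiffmann~\cite{ES01} and Alekseev--Meinrenken~\cite{AM03}, and the identity is a close relative of their results. We prove it in full because we need it in a tensor category.

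\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation and conventions}
Orbifolds are complex and need not be effective. Forms, metrics and vector bundles are meant in the orbifold sense, and the integral over a chart $[U/G]$ is $|G|^{-1}\int_U$. Hodge theory, the Lefschetz decomposition and the Hodge--Riemann relations hold on compact K\"ahler orbifolds with the usual proofs; see~\cite{Bai56}. We identify Dolbeault and de Rham classes through harmonic forms. If $\omega$ is a K\"ahler form, $L$ is the product with $\omega$ and $\Lambda$ is its adjoint.

\subsection{Symplectic orbifolds}

\begin{definition}
A \emph{symplectic orbifold} is a compact connected effective K\"ahler orbifold $X$ with a holomorphic symplectic form $\sigma$. It is \emph{primitive} if $H^1(X,\sO_X)=0$ and $H^0(X,\Omega_X^2)=\C\sigma$. It is \emph{irreducible} if, on every connected finite orbifold cover, $\sigma$ generates the algebra of holomorphic forms. It is a \emph{torus quotient} if some finite orbifold cover is a complex torus.
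\end{definition}

The local groups of $X$ are symplectic, so they contain no complex reflections. Hence the underlying space is smooth exactly where they are trivial, and orbifold covers are the same as quasi-\'etale covers. An irreducible symplectic orbifold of dimension $2n$ is primitive, is not a torus quotient, and has $\chi(X,\sO_X)=n+1$.

\begin{lemma}\label{lem:metric}
Let $X$ be a primitive symplectic orbifold of dimension $2n$, and let $\omega$ be a K\"ahler class.
\begin{enumerate}[\normalfont (a)]
\item There is a hyperk\"ahler structure $(I,J,K)$ on $X$ such that $I$ is the given complex structure and $[\omega_I]=\omega$. After rescaling, $\sigma=\omega_J+i\omega_K$.
\item The curvature of $T_X$, viewed as a matrix of $2$-forms, is invariant under the unit quaternions. In particular, it has type $(1,1)$ for $I$, $J$ and $K$.
\item If $X$ is not a torus quotient, then $\int_Xc_2(T_X)\,\omega^{2n-2}>0$.
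\end{enumerate}
\end{lemma}

\begin{proof}
By the orbifold version of Yau's theorem~\cite{Cam04}, the class $\omega$ contains a Ricci-flat metric. By the Bochner principle, $\sigma$ is parallel. The skew-symmetric endomorphism $J$ associated with $\operatorname{Re}\sigma$ is parallel and anticommutes with $I$. The restrictions of $\sigma$ to the eigenbundles of $J^2$ define linearly independent holomorphic $2$-forms. Thus $J^2$ is a negative scalar, which gives (a). The curvature tensor lies in $\Sym^2\mathfrak{sp}(n)$, which gives (b). Finally, for a Ricci-flat metric the integral in (c) is a positive multiple of the squared $L^2$-norm of the curvature, and a compact flat K\"ahler orbifold is a torus quotient by Bieberbach's theorem.
\end{proof}

\subsection{Sectors and the Riemann--Roch formula}\label{sec:kawasaki}

If $X$ has charts $[U/G]$, its inertia orbifold has charts $[U^g/C_G(g)]$, where $g$ runs through representatives of the conjugacy classes of $G$ and $C_G(g)$ is the centraliser. A \emph{sector} is a connected component $F$ of the inertia orbifold. There are finitely many sectors, and they are compact. The elements $g=1$ give the sector $X$. It is the only sector if and only if $X$ is smooth.

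Let $\iota\colon F\to X$ be the natural map and set $E:=\iota^*T_X$. The elements $g$ define an automorphism of $E$ of finite order, again denoted by $g$. It is parallel and commutes with $I,J,K$. Write
$$
E=\bigoplus_\zeta E_\zeta,\qquad E_1=T_F,\qquad N:=\bigoplus_{\zeta\neq1}E_\zeta
$$
for the decomposition into eigenbundles. The hyperk\"ahler structure restricts to $F$, and $\sigma$ identifies $E_{\zeta^{-1}}$ with $E_\zeta^*$. In particular, $c_1(T_F)$ and $c_1(N)$ vanish in real cohomology, and
$$
d_F:=\det(1-g\mid N)
$$
is a positive real number.

For a root of unity $\zeta$, define a power series without constant term by
\begin{equation}\label{eq:l}
l_1(s):=\log\frac{\sinh(s/2)}{s/2},\qquad
l_\zeta(s):=\log\frac{\zeta e^{s/2}-e^{-s/2}}{\zeta-1}\quad(\zeta\neq1).
\end{equation}
Then
\begin{equation}\label{eq:lsym}
l_{\zeta^{-1}}(s)=l_\zeta(-s).
\end{equation}
The series $l_{\zeta^{-1}}$ is also the complex conjugate of $l_\zeta$, so the coefficient of $s^k$ in $l_\zeta$ lies in $i^k\R$.

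\begin{definition}\label{def:u}
Let $x_{\zeta,j}$ be the Chern roots of $E_\zeta$. We set
$$
u_F:=\exp\Big(-\frac12\sum_{\zeta,j}l_\zeta(x_{\zeta,j})\Big)\in H^*(F,\C).
$$
\end{definition}

\begin{lemma}\label{lem:reality}
The component of degree $2k$ of $u_F$ lies in $i^kH^{2k}(F,\R)$. It is represented by a form invariant under the unit quaternions, so it has type $(k,k)$ for $I$, $J$ and $K$.
\end{lemma}

\begin{proof}
The first claim follows from the remark on the coefficients of $l_\zeta$. For the second, take the Chern--Weil forms of the parallel subbundles $E_\zeta$ and use Lemma~\ref{lem:metric}(b).
\end{proof}

Kawasaki's theorem~\cite{Kaw79}, applied to the structure sheaf, states that
$$
\chi(X,\sO_X)=\sum_F\int_F\frac{\td(T_F)}{\prod_{\zeta\neq1,\,j}(1-\zeta^{-1}e^{-x_{\zeta,j}})}.
$$
As $E_{\zeta^{-1}}\cong E_\zeta^*$, the denominator equals
$$
\prod_{\zeta\neq1,\,j}(1-\zeta e^{x_{\zeta,j}})
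=d_F\,e^{c_1(N)/2}\exp\sum_{\zeta\neq1,\,j}l_\zeta(x_{\zeta,j}).
$$
Likewise $\td(T_F)=e^{c_1(T_F)/2}\exp(-\sum_jl_1(x_{1,j}))$. Both first Chern classes vanish, so the integrand is $u_F^2/d_F$. This proves \eqref{eq:intro}.

\subsection{The Lie algebra of Kapranov}\label{sec:kapranov}

For an orbifold $F$, let $\sC_F$ be the following category. Its objects are the $\Z/2$-graded holomorphic vector bundles on $F$. A morphism from $V$ to $W$ is an even element of
$$
\bigoplus_qH^q(F,V^*\otimes W),
$$
where the parity is the sum of $q$ and the parity in $V^*\otimes W$. With the Koszul sign rule, $\sC_F$ is a rigid $\C$-linear symmetric monoidal category with unit $\one=\sO_F$. Its trace is the supertrace. We write $\Pi V$ for a bundle $V$ placed in odd degree.

A \emph{quadratic Lie algebra} in $\sC_F$ is a Lie algebra object with a non-degenerate invariant symmetric form.

\begin{theorem}[{\cite[\S\S2 and 5]{Kap99}; see also~\cite{RW10}}]\label{thm:kapranov}
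Let $X$ be a hyperk\"ahler orbifold. The Atiyah class in $H^1(X,\Omega_X\otimes\Omega_X\otimes T_X)$ and the form $\sigma$ make $\Pi T_X$ a quadratic Lie algebra in $\sC_X$.
\end{theorem}

The references treat manifolds, and their proof applies without change. Indeed, the Atiyah class is represented by the curvature tensor. Antisymmetry and invariance are pointwise symmetries of that tensor, and the Jacobi expression is $\bar\partial$ of its covariant derivative. All these tensors are invariant under the local groups.

\section{A strange formula for twisted Lie algebras}\label{sec:strange}

\begin{setup}\label{setup}
Let $\fg$ be a quadratic Lie algebra in $\sC_F$, with form $\langle\ ,\ \rangle$. Let $g$ be an automorphism of finite order preserving the bracket and the form, with eigenspace decomposition $\fg=\bigoplus_\zeta\fg_\zeta$. Denote the projectors by $\pi_\zeta$, and set $\fk:=\fg_1$. The adjoint of $\pi_\zeta$ is $\pi_{\zeta^{-1}}$, so $\fk$ is again a quadratic Lie algebra.
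\end{setup}

We write morphisms in abstract index notation. The copairing of $\fg$ is $e_a\otimes e^a$, and likewise with indices $b,c$. The copairing of $\fk$ is $k_j\otimes k^j$. Reordering symbols means applying the symmetry of $\sC_F$, which contains all the Koszul signs. The formulas below therefore look exactly as they would for an ordinary Lie algebra with dual bases, summation being understood.

A \emph{function on $\fk$} is an element of the algebra $\prod_p\Hom(\one,\Sym^p\fk^*)$. Functions with values in an object are defined in the same way. Let $x$ be the identity function with values in $\fk$, and put
$$
A:=\ad x,\qquad\Delta:=\partial_{k_j}\partial_{k^j}.
$$
The endomorphism $A$ of $\fg$ is a skew-adjoint derivation, and it commutes with $g$. Let $\tau(p,q,r):=\langle p,[q,r]\rangle$ be the alternating $3$-form of $\fg$. With $l_\zeta$ as in \eqref{eq:l}, set
$$
\ell:=\frac12\sum_\zeta\tr\big(\pi_\zeta\,l_\zeta(A)\big),\qquad
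\Theta:=-\tau(e_a,e_b,e_c)\,\tau(e^a,e^b,e^c).
$$
Note that $\Theta\in\Hom(\one,\one)$ does not depend on $g$.

\begin{proposition}\label{prop:strange}
Assume Setup~\ref{setup}. Then $\Delta e^\ell=\frac1{24}\Theta\,e^\ell$.
\end{proposition}

\begin{proof}
By the chain rule,
$$
\Delta e^\ell=\big(\Delta\ell+\langle\nabla\ell,\nabla\ell\rangle\big)e^\ell.
$$
We express both terms as contractions of two copies of $\tau$.

\medskip

\emph{Step 1.}
In this step we set up the notation.

Let $\Phi$ be a family of power series in $s_1,s_2,s_3$, indexed by triples $(\zeta_1,\zeta_2,\zeta_3)$ of eigenvalues. It acts on $\fg^{\otimes3}$: on $\fg_{\zeta_1}\otimes\fg_{\zeta_2}\otimes\fg_{\zeta_3}$ we take the corresponding series and let $s_\nu$ act as $A$ on the $\nu$-th factor. Define the function
$$
\{\Phi\}:=\tau\big(\Phi(e_a\otimes e_b\otimes e_c)\big)\,\tau(e^a,e^b,e^c).
$$
It has the following properties.
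\begin{enumerate}[\normalfont (i)]
\item We have $\{1\}=-\Theta$.
\item The value $\{\Phi\}$ is unchanged if the three pairs $(\zeta_\nu,s_\nu)$ are permuted, since both copies of $\tau$ are alternating.
\item The value $\{\Phi\}$ depends only on the restriction of $\Phi$ to
\begin{equation}\label{eq:locus}
\zeta_1\zeta_2\zeta_3=1,\qquad s_1+s_2+s_3=0.
\end{equation}
Indeed, $\tau$ is invariant under $g$ and under the derivation $A$.
\end{enumerate}

Let $f_\zeta$ be the derivative of $l_\zeta$. Explicitly,
\begin{equation}\label{eq:f}
f_\zeta(s)=\frac12\cdot\frac{\zeta e^s+1}{\zeta e^s-1}-\frac{\delta_{\zeta,1}}s.
\end{equation}
By \eqref{eq:lsym} we have $f_{\zeta^{-1}}(s)=-f_\zeta(-s)$. Hence
$$
\varphi:=\sum_\zeta\pi_\zeta f_\zeta(A)
$$
is skew-adjoint, and the tensor $\varphi e_a\otimes e^a$ is antisymmetric. We abbreviate
$$
\phi_\nu:=f_{\zeta_\nu}(s_\nu),\qquad\rho_\nu:=\delta_{\zeta_\nu,1}/s_\nu.
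$$

\medskip

\emph{Step 2.}
We show that $\langle\nabla\ell,\nabla\ell\rangle=\frac12\{\phi_1\phi_2\}$.

Set $z:=[\varphi e_a,e^a]$. For $y$ in $\fk$, cyclicity of the trace gives
\begin{equation}\label{eq:gradient}
2\,\partial_y\ell=\tr(\varphi\ad y)=\langle e^a,\varphi[y,e_a]\rangle=-\tau(\varphi e^a,y,e_a)=\langle y,z\rangle.
\end{equation}
Since $\varphi$ commutes with $g$, the function $z$ takes values in $\fk$. Thus $\nabla\ell=z/2$. The Jacobi identity and the invariance of the form imply
$$
\langle[p,q],[r,v]\rangle=\langle[p,r],[q,v]\rangle-\langle[q,r],[p,v]\rangle.
$$
Apply this to $p\otimes q=\varphi e_a\otimes e^a$ and $r\otimes v=\varphi e_b\otimes e^b$. The first tensor is antisymmetric, so
$$
\langle z,z\rangle=2\,\langle[\varphi e_a,\varphi e_b],[e^a,e^b]\rangle=2\{\phi_1\phi_2\}.
$$
This proves the claim.

\medskip

\emph{Step 3.}
We show that $\Delta\ell=\frac12\{\Psi\}$ for a family $\Psi$ whose restriction to \eqref{eq:locus} is $\rho_3(\phi_1+\phi_2)$.

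By \eqref{eq:gradient} we have $2\Delta\ell=\tr\big((\partial_{k_j}\varphi)\ad k^j\big)$. Write
$$
D_\zeta(s,t):=\frac{f_\zeta(s)-f_\zeta(t)}{s-t}=\sum_{\alpha,\beta}D_{\zeta,\alpha\beta}\,s^\alpha t^\beta.
$$
Since $\partial_yA^k=\sum_{\alpha+\beta=k-1}A^\alpha(\ad y)A^\beta$, we obtain
$$
\partial_y\varphi=\sum_{\zeta,\alpha,\beta}D_{\zeta,\alpha\beta}\,\pi_\zeta A^\alpha(\ad y)\,\pi_\zeta A^\beta.
$$
For endomorphisms $P$ and $Q$ of $\fg$, with $P^*$ the adjoint of $P$, we have
\begin{align*}
\tr\big(P(\ad k_j)Q(\ad k^j)\big)
&=\tau(P^*e_a,k_j,Qe_b)\,\tau(e^b,k^j,e^a)\\
&=-\tau(P^*e_a,Qe_b,k_j)\,\tau(e^a,e^b,k^j).
\end{align*}
Take $P=\pi_\zeta A^\alpha$ and $Q=\pi_\zeta A^\beta$, so that $P^*=\pi_{\zeta^{-1}}(-A)^\alpha$. It follows that $2\Delta\ell=\{\Psi\}$, where $\Psi$ vanishes unless $(\zeta_1,\zeta_2,\zeta_3)$ has the form $(\zeta^{-1},\zeta,1)$, and in that case
$$
\Psi=-D_\zeta(-s_1,s_2)=-\frac{f_{\zeta^{-1}}(s_1)+f_\zeta(s_2)}{s_1+s_2}.
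$$
On \eqref{eq:locus} this is $\rho_3(\phi_1+\phi_2)$, as claimed.

\medskip

\emph{Step 4.}
Conclusion.

By Steps 2 and 3 and by (ii),
$$
\Delta\ell+\langle\nabla\ell,\nabla\ell\rangle=\frac16\{\Sigma\},
$$
where $\Sigma$ is the sum of the three cyclic permutations of $\phi_1\phi_2+\Psi$. We compute the restriction of $\Sigma$ to \eqref{eq:locus} in the field of fractions of $\C[[s_1,s_2]]$. With $h_\nu:=\phi_\nu+\rho_\nu$, it equals
$$
(h_1h_2+h_2h_3+h_3h_1)-(\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1).
$$
The second bracket vanishes. This is clear if at most one $\zeta_\nu$ equals $1$. Otherwise all three equal $1$, and the bracket is $(s_1+s_2+s_3)/(s_1s_2s_3)=0$.

For the first bracket, put $w_\nu:=\zeta_\nu e^{s_\nu}$. By \eqref{eq:f} we have $2h_\nu=(w_\nu+1)/(w_\nu-1)$. Since $w_1w_2w_3=1$, expanding both sides shows
$$
\sum_{\mathrm{cyclic}}(w_1+1)(w_2+1)(w_3-1)=-(w_1-1)(w_2-1)(w_3-1).
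$$
So the first bracket is $-1/4$. By (iii) and (i), we get $\frac16\{\Sigma\}=\Theta/24$.
\end{proof}

\section{The Lefschetz equation on a sector}\label{sec:sectors}

In this section, $X$ is a primitive symplectic orbifold of dimension $2n$ which is not a torus quotient. We fix a normalised K\"ahler class $\omega$ and the hyperk\"ahler structure of Lemma~\ref{lem:metric}. On a sector $F$, we denote by $L_J,\Lambda_J$ and $L_K,\Lambda_K$ the Lefschetz operators of the restrictions of $\omega_J$ and $\omega_K$.

\begin{proposition}\label{prop:lefschetz}
For every sector $F$ we have $\Lambda_Ju_F=L_Ju_F$.
\end{proposition}

\begin{proof}
\emph{Step 1.}
We show that there is a constant $\kappa\in\C$, the same for all sectors, such that
\begin{equation}\label{eq:kappa}
(\Lambda_J-i\Lambda_K)\,u_F=\kappa\,(L_J-iL_K)\,u_F.
\end{equation}

Pull-back is a symmetric monoidal functor $\iota^*\colon\sC_X\to\sC_F$, and $g$ is a monoidal automorphism of this functor. By Theorem~\ref{thm:kapranov}, we are in Setup~\ref{setup} with
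$$
\fg=\Pi E,\qquad\fg_\zeta=\Pi E_\zeta,\qquad\fk=\Pi T_F.
$$
Let us translate the three ingredients of Proposition~\ref{prop:strange}.

The object $\Sym^p\fk^*$ is $\Omega_F^p$ in parity $p$. So the algebra of functions on $\fk$ is the even part of the Dolbeault algebra $\bigoplus H^q(F,\Omega_F^p)$. The function $A$ is the restriction of the bracket to $T_F\otimes E$. Up to a universal non-zero factor, it is represented by the pull-back of the curvature of $T_X$, that is, by the curvature of $E$. We rescale the bracket of $\Pi T_X$ once and for all so that $A$ is represented by $\frac i{2\pi}$ times this curvature. As $\fg$ is odd, its categorical trace is minus the usual trace. Hence
$$
\tr(\pi_\zeta A^k)=-\sum_jx_{\zeta,j}^k,
$$
and comparison with Definition~\ref{def:u} gives $e^\ell=u_F$.

The operator $\Delta$ is contraction with the parallel bivector inverse to $\sigma|_F$. On each quaternionic line, this contraction is a fixed non-zero multiple of the adjoint of the product with $\sigma=\omega_J+i\omega_K$. Both operators are additive under orthogonal sums. Therefore
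$$
\Delta=\varepsilon(\Lambda_J-i\Lambda_K)
$$
for a constant $\varepsilon\neq0$ which depends only on conventions, and not on $F$. This operator commutes with $\bar\partial$ and preserves harmonic forms.

Finally, $\Theta$ is obtained from two copies of the bracket by contracting with the form of $\fg$. So it is the pull-back of the analogous class in $H^2(X,\sO_X)$. Since $X$ is primitive, that class is $\theta\bar\sigma$ for some $\theta\in\C$. Multiplication by $\bar\sigma|_F$ is $L_J-iL_K$. Thus Proposition~\ref{prop:strange} gives \eqref{eq:kappa} with $\kappa=\theta/(24\varepsilon)$.

\medskip

\emph{Step 2.}
We show that $\kappa=1$.

Take $F=X$, so that $u_X=1+c_2/24+\cdots$ with $c_2:=c_2(T_X)$. The component of degree two of \eqref{eq:kappa} is
$$
\tfrac1{24}(\Lambda_J-i\Lambda_K)\,c_2=\kappa\bar\sigma.
$$
Taking the $L^2$-product with $\bar\sigma$ and using $\sigma\bar\sigma=\omega_J^2+\omega_K^2$, we find
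$$
\tfrac1{24}\big(c_2,\omega_J^2+\omega_K^2\big)=\kappa\big(\|\omega_J\|^2+\|\omega_K\|^2\big).
$$
By Lemma~\ref{lem:metric}(b), we may replace $\omega_J$ and $\omega_K$ by $\omega_I$ in each term. Since $*\omega_I^k=\frac{k!}{(2n-k)!}\omega_I^{2n-k}$, the equation becomes
$$
\frac1{6\,(2n-2)!}\int_Xc_2\,\omega^{2n-2}=\frac{2\kappa}{(2n-1)!}\int_X\omega^{2n}.
$$
By \eqref{eq:normalised}, this says $\kappa=1$.

\medskip

\emph{Step 3.}
Conclusion.

By Lemma~\ref{lem:reality}, we can write $u_F=u'+iu''$ with real classes $u'$ and $u''$, concentrated in degrees congruent to $0$ and $2$ modulo $4$, respectively. The operators in \eqref{eq:kappa} change the degree by $\pm2$, so \eqref{eq:kappa} holds for $u'$ and for $u''$ separately. Its real part gives $\Lambda_Ju'=L_Ju'$ and $\Lambda_Ju''=L_Ju''$.
\end{proof}

\section{Positivity}\label{sec:positivity}

The following statement involves no symplectic geometry.

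\begin{proposition}\label{prop:positivity}
Let $(Y,\eta)$ be a compact connected K\"ahler orbifold of dimension $2m$, and set $V:=\int_Y\eta^{2m}/(2m)!$. Let $u=\sum_ku_k$ be a class with $u_0=1$ and $u_k\in i^kH^{k,k}(Y,\R)$. Assume that $\Lambda u=Lu$. Then
$$
\int_Yu\,e^{t\eta}=(1+t^2)^mV
\qquad\text{and}\qquad
\int_Yu^2\geq4^m\binom{2m}m^{-1}V.
$$
\end{proposition}

\begin{proof}
Consider the Lefschetz decomposition
$$
u=\sum_{k=0}^m\ \sum_{j=0}^{N_k}L^jp_{k,j},\qquad N_k:=2m-2k,
$$
where $p_{k,j}$ is primitive of type $(k,k)$. Recall that $\Lambda L^jp=j(N_k-j+1)L^{j-1}p$ for such a class $p$. With $p_{k,-1}:=0$, the equation $\Lambda u=Lu$ gives
$$
(j+1)(N_k-j)\,p_{k,j+1}=p_{k,j-1}\qquad(0\leq j<N_k).
$$
Hence $p_{k,j}=0$ for odd $j$, and $p_{k,2j}=a_{k,j}\,p_k$, where $p_k:=p_{k,0}$ and the $a_{k,j}$ are positive rational numbers. For $k=0$ we have $p_0=1$, and the recursion gives
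$$
a_{0,j}=\binom mj\frac{(2m-2j)!}{(2m)!}.
$$

The terms belonging to different values of $k$ are orthogonal for the intersection pairing. In particular, only $k=0$ contributes to the first integral, and
$$
\int_Yu\,e^{t\eta}=\sum_{j=0}^ma_{0,j}\frac{t^{2m-2j}}{(2m-2j)!}\,(2m)!\,V=(1+t^2)^mV.
$$
In the same way,
\begin{equation}\label{eq:squares}
\int_Yu^2=\sum_{k=0}^m\Big(\sum_{j=0}^{m-k}a_{k,j}\,a_{k,m-k-j}\Big)\int_Yp_k^2\,\eta^{N_k}.
\end{equation}
The class $p_k$ is the primitive part of $u_k$. So $p_k=i^kp_k'$ for a real primitive class $p_k'$ of type $(k,k)$, and the Hodge--Riemann relations give
$$
\int_Yp_k^2\,\eta^{N_k}=(-1)^k\int_Y(p_k')^2\,\eta^{N_k}\geq0.
$$
Thus every summand of \eqref{eq:squares} is non-negative. The summand with $k=0$ is
$$
V\sum_{j=0}^m\binom mj^2\binom{2m}{2j}^{-1}
=V\binom{2m}m^{-1}\sum_{j=0}^m\binom{2j}j\binom{2m-2j}{m-j}.
$$
The last sum equals $4^m$, as one sees by squaring the series $(1-4s)^{-1/2}$.
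\end{proof}

\section{Proof of the Main Results}

We begin with Theorem~\ref{thm:volume}, on which the other statements rest.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
By Lemma~\ref{lem:reality} and Proposition~\ref{prop:lefschetz}, the class $u_F$ satisfies the assumptions of Proposition~\ref{prop:positivity} on the K\"ahler orbifold $(F,J,\omega_J)$. This gives both statements with $\omega_J$ in place of $\omega$. Some unit quaternion carries $\omega_J$ to $\omega_I$. It fixes the volume form, and by Lemma~\ref{lem:reality} it fixes a form representing $u_F$. So we may replace $\omega_J$ by $\omega_I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:metric}(c), there exists a normalised K\"ahler class. By Theorem~\ref{thm:volume}, every summand in \eqref{eq:intro} is strictly positive. The summand of the sector $X$ is $\Td(X)$. Hence $\Td(X)>0$, and
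$$
\chi(X,\sO_X)-\Td(X)=\sum_{F\neq X}\frac1{d_F}\int_Fu_F^2\geq0.
$$
Equality holds if and only if there is no other sector, that is, if and only if $X$ is smooth.

If $X$ is irreducible, the above applies and $\chi(X,\sO_X)=n+1$. If $X$ is moreover smooth, then by the Beauville--Bogomolov decomposition some finite \'etale cover is a hyperk\"ahler manifold. This cover also has $\chi(\sO)=n+1$, so it has degree one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:uniformisation}]
By Campana's decomposition theorem~\cite{Cam04}, some finite orbifold cover of $X$ is the product of a torus and of orbifolds with simply connected smooth locus. Since $X$ is irreducible, the torus is a point. So $G:=\pi_1(X_\reg)$ is finite. The universal orbifold cover $Y\to X$ is again irreducible, and $\Td(Y)=|G|\cdot\Td(X)$. Theorem~\ref{thm:main} gives the inequality. In the case of equality it shows that $Y$ is a hyperk\"ahler manifold, and $X=Y/G$.

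Conversely, let $X=Y'/G'$, where $G'$ is a finite group of symplectic automorphisms of a hyperk\"ahler manifold $Y'$. Then $G'$ acts freely in codimension one, so $Y'$ is the universal orbifold cover of $X$. Equality follows from $\Td(Y')=n+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
The quotient $X:=Y/\langle\gamma\rangle$ is a primitive symplectic orbifold and is not a torus quotient. Each $Z$ defines a sector $F=[Z/\langle\gamma\rangle]$ with $g=\gamma$ and $d_F=\det(1-\gamma\mid N_{Z/Y})$. Let $u_Z$ be the pull-back of $u_F$. Integrals over $Z$ and over $F$ differ by the order of $\gamma$, so Theorem~\ref{thm:volume} holds for $Z$ and $u_Z$. Since $\gamma$ acts trivially on $H^*(Y,\sO_Y)$, the holomorphic Lefschetz formula and the computation of Section~\ref{sec:kawasaki} give
$$
n+1=\sum_Z\frac{1}{\det(1-\gamma\mid N_{Z/Y})}\int_Zu_Z^2.
$$
Both claims follow.
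\end{proof}

We finish with a check of the constants.

\begin{example}
Let $Y=S^{[2]}$, and let $\gamma$ be induced by a symplectic involution of the K3 surface $S$. The fixed locus consists of $28$ points and a K3 surface $Z$; see~\cite{Mon12}. If $q$ is the Beauville--Bogomolov form, then
$$
\int_Y\omega^4=3q(\omega)^2,\qquad\int_Yc_2\,\omega^2=30q(\omega),\qquad\int_Z\omega^2=2q(\omega)
$$
for every invariant class $\omega$. Thus \eqref{eq:normalised} means $q(\omega)=5/2$, and then $\vol(Z)=5/2$. The class $u_Z$ has no component of degree two, so Theorem~\ref{thm:volume} gives $\int_Zu_Z^2=2\vol(Z)=5$. Indeed,
$$
\frac{28}{16}+\frac54=3.
$$
Here equality holds in Corollary~\ref{cor:fixed}. So the inequality of Theorem~\ref{thm:volume} is attained by a singular stratum of positive dimension of $Y/\langle\gamma\rangle$.
\end{example}

\begin{thebibliography}{FWZ26}

\bibitem[AM03]{AM03} A.~Alekseev and E.~Meinrenken, \emph{Clifford algebras and the classical dynamical Yang--Baxter equation}, Math. Res. Lett. \textbf{10} (2003).

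\bibitem[Bai56]{Bai56} W.~L. Baily, \emph{The decomposition theorem for $V$-manifolds}, Amer. J. Math. \textbf{78} (1956).

\bibitem[BS22]{BS22} T.~Beckmann and J.~Song, \emph{Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem[Cam04]{Cam04} F.~Campana, \emph{Orbifoldes \`a premi\`ere classe de Chern nulle}, The Fano Conference, Univ. Torino, 2004.

\bibitem[EM26]{EM26} P.~Engel and M.~Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[ES01]{ES01} P.~Etingof and O.~Schiffmann, \emph{On the moduli space of classical dynamical $r$-matrices}, Math. Res. Lett. \textbf{8} (2001).

\bibitem[FM21]{FM21} L.~Fu and G.~Menet, \emph{On the Betti numbers of compact holomorphic symplectic orbifolds of dimension four}, Math. Z. \textbf{299} (2021).

\bibitem[FWZ26]{FWZ26} J.~Fu, S.~Wang and Z.~Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

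\bibitem[HLL26]{HLL26} A.~H\"oring, V.~Lazi\'c and C.~Lehn, \emph{A semiampleness result for hyperk\"ahler fourfolds and smoothings of Lagrangian subvarieties}, arXiv:2610.31497.

\bibitem[HS01]{HS01} N.~Hitchin and J.~Sawon, \emph{Curvature and characteristic numbers of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{106} (2001).

\bibitem[Jia23]{Jia23} C.~Jiang, \emph{Positivity of Riemann--Roch polynomials and Todd classes of hyperk\"ahler manifolds}, J. Algebraic Geom. \textbf{32} (2023).

\bibitem[JS26]{JS26} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[Kap99]{Kap99} M.~Kapranov, \emph{Rozansky--Witten invariants via Atiyah classes}, Compositio Math. \textbf{115} (1999).

\bibitem[Kaw79]{Kaw79} T.~Kawasaki, \emph{The Riemann--Roch theorem for complex $V$-manifolds}, Osaka J. Math. \textbf{16} (1979).

\bibitem[Mon12]{Mon12} G.~Mongardi, \emph{Symplectic involutions on deformations of $K3^{[2]}$}, Cent. Eur. J. Math. \textbf{10} (2012).

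\bibitem[Nie03]{Nie03} M.~A. Nieper, \emph{Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds}, J. Algebraic Geom. \textbf{12} (2003).

\bibitem[OAI26]{OAI26} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[RW10]{RW10} J.~Roberts and S.~Willerton, \emph{On the Rozansky--Witten weight systems}, Algebr. Geom. Topol. \textbf{10} (2010).

\end{thebibliography}

\end{document}
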